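\documentclass[aps,prd,onecolumn,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal E}
\newcommand{\vac}{|0\rangle}
\newcommand{\head}[1]{\begin{center}#1\end{center}}
\begin{document}
\title{Orthogonal emission and discrete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Souza proposed that every fundamental interaction radiates orthogonally to the acceleration of its source. We determine when this is true for a conformal point source in any unitary conformal field theory, at any coupling. The literal constraint never holds. Its strongest admissible form is that no energy is emitted along the acceleration. Under standard assumptions on the flux at infinity, we show that this happens if and only if the source emits massless quanta of helicity $\pm1$, each along a single lightcone generator. The force on the source then has exactly the correlation functions of Maxwell theory, and the source scatters no momentum. Above four dimensions there is no such source. For a general source we bound the radiation along the acceleration from below by a positive sum of squared operator product coefficients.
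\end{abstract}
\maketitle

\section{Introduction}

This paper deals with one question: which interactions radiate orthogonally to the acceleration of their source? De Souza \cite{dS} proposed that all of them do. He described radiation by discrete fields, each confined to a lightcone generator $f$, and his main result is the constraint
\be\label{af}
a\cdot f=0
\ee
between that generator and the acceleration $a$. We shall find that the implication runs the other way. Discreteness does not imply the constraint. The constraint, in the strongest form that can hold, implies discreteness and singles out the photon.

For orientation, shake an electric charge along an axis. Its radiation is strongest on the plane (\ref{af}) and vanishes on the axis. Now shake a colour charge. The first gluon also avoids the axis, but it can split, and one expects the fragments to reach it. We want to decide whether any interaction can keep the axis dark, without expanding in a coupling and without assuming that particles exist.

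The total power radiated by a slowly moving conformal source is known in general \cite{CHMS}. Its angular distribution has been studied in particular theories \cite{Ath,LM,Fiol}. The closest rigidity theorem is due to Zhiboedov \cite{Zh}, who used the energy detectors of Hofman and Maldacena \cite{HM}. He showed that for extremal values of the anomaly ratio $a/c$, the states created by the stress tensor have the energy correlators of a free theory. We borrow his idea of exploiting a zero of the flux. His argument uses momentum conservation, which a point source breaks, so ours proceeds differently. The triviality theorems for defects in \cite{LLRZ,HS} assume that the ambient field is free, whereas here free behaviour is a conclusion. The symmetries broken by a line are also known to give sum rules for its correlators \cite{GSZ,GPV,Cusp}; we shall use the corresponding charges at null infinity.

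Our results are the following. They concern the rest frame of the source and the lowest order in the amplitude of its motion. Items 2--6 are for conformal sources, under the assumptions (A1)--(A3) of Section II.
\begin{enumerate}
\item The angular distribution depends on one number $\varphi\in[0,1]$, proportional to the flux along the acceleration. The literal constraint (\ref{af}) fails for every value. The closest approach to it is $\varphi=0$.
\item Let $(H,\vec P)$ be the radiated four-momentum, $\vec D$ the force operator and $\vac$ the ground state. The following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi=0$;
\item[(b)] the operator form of (\ref{af}) holds, $\vec P\cdot\vec D(t)\vac=0$;
\item[(c)] the emitted states $D_i(t)\vac$ have $H^2=\vec P^{\,2}$ and helicity $\pm1$.
\end{enumerate}
\item Under these conditions the source is transparent: incoming and outgoing momentum agree as operators.
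\item Under the same conditions all correlation functions of $\vec D$ are those of a charge times the free electric field, and Larmor's formula holds.
\item In more than four spacetime dimensions no radiating source has $\varphi=0$.
\item For every source in four dimensions, $\varphi$ is bounded below by the explicit positive sum (\ref{bound}).
\end{enumerate}

Item 1 is an elementary application of an argument of \cite{HM}. To our knowledge items 2--6 are new. By a discrete field we mean a state whose energy reaches infinity along a single generator in each event. We do not claim that such a state is a point in spacetime.

Section II formulates the constraint and proves item 1. Section III introduces the charges broken by the source. In Section IV causality turns the constraint into an operator identity. Section V derives transparency, and Section VI the properties of the photon. Section VII treats sources that violate the constraint, and Section VIII concludes.

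\section{Old and new forms of the constraint}

A heavy source rests at $\vec x=0$. Its ground state $\vac$ is unique, rotation invariant and of zero energy. Repeated vector indices are summed. The source breaks momentum conservation through
\be\label{ward}
\partial_\mu T^{\mu i}=\delta^3(\vec x)\,D_i(t).
\ee
The displacement operator $D_i$ is the force that the source exerts on the field \cite{CHMS,Billo}. For an electric charge, $D_i=-eE_i(t,\vec0)$. A small motion $\zeta(t)\vec m$ along a unit vector $\vec m$ changes the state at first order by a phase times $m_i\Psi_i$, where $\Psi_i=\int dt\,\zeta(t)D_i(t)\vac$.

Let $\E(\vec n)$ be the total energy per solid angle that reaches infinity in the direction $\vec n$. It obeys
\be\label{flux}
\E(\vec n)\ge0,\qquad \int d\Omega\,\E(\vec n)=H,\qquad \int d\Omega\,n_i\,\E(\vec n)=P_i .
\ee
The first two relations give $\E\vac=0$. The radiated energy at order $\zeta^2$ is therefore $dW/d\Omega=m_im_j\langle\Psi_i|\E(\vec n)|\Psi_j\rangle$. By rotation covariance and positivity, the symmetric part of this matrix is a non-negative combination of $n_in_j$ and $\delta_{ij}-n_in_j$. With $\cos\theta=\vec m\cdot\vec n$,
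\be\label{pattern}
\frac1W\frac{dW}{d\Omega}=\frac3{4\pi}\Big[\varphi\cos^2\theta+\frac{1-\varphi}2\sin^2\theta\Big],\qquad 0\le\varphi\le1 .
\ee
The fraction of the energy in the band $|\cos\theta|\le c$ is
\be
\tfrac12(3c-c^3)-\tfrac32\,\varphi\,c\,(1-c^2).
\ee
It vanishes as $c\to0$, and for $0<c<1$ it is largest exactly when $\varphi=0$. This proves item 1. The argument does not use the last relation in (\ref{flux}) or scale invariance, so it covers massive fields too.

Maxwell theory has $\varphi=0$. A source of a free massless scalar has $\varphi=1$: its quanta travel along generators, but none is emitted on the plane (\ref{af}). Discreteness alone therefore does not give the constraint.

\head{Conformal sources}

From now on we assume the following.

(A1) The theory is local, unitary and conformal. The source is a conformal line defect \cite{Kap,Billo}, invariant under rotations and under the group $SL(2,\mathbb R)$ of its worldline. The compact generator $L_0$ has discrete spectrum. Its eigenstates correspond to local operators on the line, which obey the operator product expansion, and only the identity has dimension zero. The force is a primary of dimension 2, with $\langle D_i(t)D_j(0)\rangle=C_D\delta_{ij}/t^4$ and $C_D>0$.

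(A2) The relations (\ref{flux}) hold on future null infinity.

(A3) The momenta and boost charges on future null infinity satisfy
\be\label{poinc}
[P_i,P_j]=0,\qquad [K_i,P_j]=-i\delta_{ij}H,
\ee
and so do those on past null infinity.

Assumptions (A2) and (A3) are the usual ones of conformal collider physics \cite{HM}. The exterior of the source is conformal to $AdS_2\times S^2$, and $\E$ is the null energy integral along a geodesic joining the two boundaries at a fixed point of $S^2$. Its positivity was derived in \cite{Rosso}. Without a source, the charge algebra on a null surface was derived in \cite{CTT,CS}. We explain in Section III why a source is not expected to alter it, but we treat (A3) as a hypothesis. Local operators are smeared in time, and operator identities are read between vectors of finite $L_0$.

On each representation of $SL(2,\mathbb R)$ with lowest weight $\Delta>0$, time translations and dilatations act irreducibly, and in a way that does not depend on $\Delta$. The states orthogonal to $\vac$ thus form a space $L^2(\mathbb R_+,d\omega)\otimes\mathcal M$, on which $H=\omega$. The space $\mathcal M$ has one basis vector $|Y)$ for each primary $Y$. The normalized primary state is $\phi_\Delta\otimes|Y)$, with
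\be\label{phi}
\phi_\Delta(\omega)=2^\Delta\,\Gamma(2\Delta)^{-1/2}\,\omega^{\Delta-1/2}e^{-\omega}.
\ee
We write $|i)$ for the unit vector belonging to $D_i$, and $\psi_i=\phi_2\otimes|i)$.

The flux commutes with $H$ and has dimension one. Schur's lemma gives
\be
\E(\vec n)=H\otimes\mu(\vec n),\qquad P_i=H\otimes v_i,
\ee
where $\mu\ge0$, $\int d\Omega\,\mu=1$ and $v_i=\int d\Omega\,n_i\mu$. In particular $\varphi$ does not depend on the motion.

For $\mathcal M$-valued polynomials $\chi(\vec n)$ define the seminorm $\|\chi\|_\mu^2=\int d\Omega\,(\chi|\mu|\chi)$. It reduces to the ordinary norm on constants. Eq.~(\ref{pattern}) says that $\|n_i|i)\|_\mu^2=3\varphi$. The Cauchy--Schwarz inequality between $n_i|i)$ and the constant $v_i|i)$ gives
\be\label{cs}
\big\|v_i|i)\big\|^2\le3\varphi .
\ee
Condition (b) reads $v_i|i)=0$, so (a) implies (b).

For a constant $\chi$, expanding the square gives
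\be\label{ray}
\sum_j\big\|(n_j-v_j)|\chi)\big\|_\mu^2=(\chi|1-\vec v^{\,2}|\chi).
\ee
Hence $\vec v^{\,2}\le1$, and on a state with $\vec v^{\,2}=1$ all the energy flows in the direction $\vec n=\vec v$. Such a state is a discrete field, with generator $f=(1,\vec v)$.

Let $\vec J$ be the angular momentum. The $v_i$ commute with each other and with the helicity $\vec v\cdot\vec J$, and the $|i)$ form a vector. Therefore
\be\label{hel}
(\vec v\cdot\vec J)^2|i)=\vec v^{\,2}|i)-v_iv_j|j).
\ee
When $\vec v^{\,2}|i)=|i)$, the helicity is $\pm1$ if and only if $v_j|j)=0$. Under (c), then, $n_i|i)=(n_i-v_i)|i)$, which has zero seminorm by (\ref{ray}). So (c) implies (a).

To finish item 2 it remains to show that (b) implies $\vec v^{\,2}|i)=|i)$. This takes the next four sections.

\section{Causality on the cylinder}

We extend the theory to the cylinder $\mathbb R\times S^3$ \cite{LuM} through $t\pm r=\tan\frac12(\tau\pm\rho)$. The operator $L_0$ generates translations of $\tau$. The source becomes a line $\ell$ at $\rho=0$ together with an antipodal line $\tilde\ell$ at $\rho=\pi$. We give the label $\tau'$ to the point of $\tilde\ell$ at time $\tau'-\pi$. Then
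\be\label{space}
\tau\in\ell\ \text{ and }\ \tau'\in\tilde\ell\ \text{ are spacelike separated}\iff 0<\tau'-\tau<2\pi .
\ee

The conformal Killing fields that move the source displace $\ell$ in a direction $i$ with a profile $\xi(\tau)$ in the span of $1,\cos\tau,\sin\tau$. They are invariant under the antipodal map combined with a time shift by $\pi$, so they displace $\tilde\ell$ with the profile $\xi(\tau')$. Let $Q^i_\xi(\tau,\tau')$ be the charge on a slice that meets the two lines at $\tau$ and $\tau'$. Eq.~(\ref{ward}) becomes
\be\label{Q}
\partial_\tau Q^i_\xi=\xi(\tau)D_i(\tau),\qquad \partial_{\tau'}Q^i_\xi=-\xi(\tau')\tilde D_i(\tau').
\ee
Here $D_i(\tau)=(dt/d\tau)^2D_i(t)$, and $-\tilde D_i$ is the force operator of $\tilde\ell$. We often omit the vector index.

Put $\xi_\sigma(\tau)=1-\cos(\tau-\sigma)$ and define charges on null slices by
\be
P(\sigma)=Q_{\xi_\sigma}(\sigma,\sigma),\qquad \bar P(\sigma)=Q_{\xi_\sigma}(\sigma-2\pi,\sigma).
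\ee
For $\sigma=\pi$ the Killing field is a Minkowski translation, and the slices are future and past null infinity. Thus $P(\pi)$ and $\bar P(\pi)$ are the outgoing and incoming momenta. The other values of $\sigma$ follow by evolution with $L_0$. The group $SL(2,\mathbb R)$ permutes the slices and rescales $\xi_\sigma$, so $P(\sigma)$ and $\bar P(\sigma)$ transform as primaries of weight $-1$.

At $\sigma=\pi$ the profile $\partial_\sigma\xi_\sigma$ is that of a Minkowski boost. Hence $K=\partial_\sigma P$, and (A3) reads
\be\label{alg}
[P_i(\sigma),P_j(\sigma)]=0,\qquad[\partial_\sigma P_i,P_j]=-i\delta_{ij}H(\sigma),
\ee
with the same relations for $\bar P$. The translate $H(\sigma)$ of $H$ equals $L_0$ plus terms that change $L_0$ by $\pm1$.

A correction to (\ref{alg}) from the source would be a local operator at a tip of the slice, multiplied by derivatives of the two profiles. Dimension counting allows at most two derivatives in all. At the tips $\xi_\sigma$ has a double zero and $\partial_\sigma\xi_\sigma$ a simple one, so every such term vanishes. This is the reason for (A3).

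By (\ref{Q}), the momenta delivered by the two lines are
\begin{align}
\Pi(\sigma)&=P(\sigma)-\bar P(\sigma)=\int_{\sigma-2\pi}^{\sigma}d\tau\,\xi_\sigma D,\label{Pi}\\
\tilde\Pi(\sigma)&=P(\sigma)-\bar P(\sigma+2\pi)=\int_{\sigma}^{\sigma+2\pi}d\tau\,\xi_\sigma\tilde D .
\end{align}
The operator $\mathcal L=\partial_\sigma^3+\partial_\sigma$ annihilates $\xi_\sigma$, and $\partial_\sigma^2\xi_\sigma=1$ at the tips. Therefore
\be\label{ode}
\mathcal LP=D(\sigma)-\tilde D(\sigma),\quad
\mathcal L\Pi=D(\sigma)-D(\sigma-2\pi),\quad
\mathcal L\tilde\Pi=\tilde D(\sigma+2\pi)-\tilde D(\sigma).
\ee
Since $P(\sigma)\vac=0$, the first equation gives
\be\label{DD}
D(\sigma)\vac=\tilde D(\sigma)\vac .
\ee

\head{Consequences of positive energy}

For a Hermitian vector operator write $X(\sigma)=\sum_\nu e^{i\nu\sigma}X_\nu$, where $X_\nu=X_{-\nu}^\dagger$ raises $L_0$ by $\nu$. Let $b$ be a unit eigenvector of $L_0$ with eigenvalue $E_b$. Norms and products of the vectors $X_\nu b$ include the sum over the vector index.

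The identity dominates the product of two forces at short distance, so $\sum_\nu e^{-\epsilon\nu}\|D_\nu b\|^2=O(\epsilon^{-4})$. The same holds for $\tilde D$. Taking $\epsilon=1/\Lambda$,
\be\label{growth}
\sum_{|\nu|\le\Lambda}\big(\|D_\nu b\|^2+\|\tilde D_\nu b\|^2\big)=O(\Lambda^4).
\ee
For $X=P,\bar P,\Pi,\tilde\Pi$ and $|\nu|\ge2$, eq.~(\ref{ode}) gives
\be\label{decay}
\|X_\nu b\|\le C|\nu|^{-3}\big(\|D_\nu b\|+\|\tilde D_\nu b\|\big).
\ee
For any two of these four operators the symmetric bilinear form
\be
\mathcal B(X,X')=\mathrm{Re}\sum_\nu\nu\,\langle X_\nu b,X'_\nu b\rangle=\frac i2\langle b|[\partial_\sigma X_i,X'_i]|b\rangle
\ee
therefore converges absolutely. Eq.~(\ref{alg}) gives a sum rule of the Thomas--Reiche--Kuhn type,
\be\label{fsum}
\mathcal B(P,P)=\mathcal B(\bar P,\bar P)=\tfrac32E_b .
\ee

The form $\mathcal B$ is not positive, because $\nu$ takes both signs. The following statement replaces positivity.

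\emph{Lemma. Let $w(\nu)$ be odd, and non-negative for $\nu>0$. If $\sum_\nu w(\nu)\|X_\nu b\|^2=0$ for every eigenvector $b$, then $X_\nu=0$ whenever $w(\nu)\ne0$.}

Suppose the contrary. Take the lowest level of $L_0$ that contains a vector $b$ with $X_\nu b\ne0$ for some $\nu$ with $w(\nu)\neq0$. If that $\nu$ were negative, the adjoint $X_{-\nu}$ would be nonzero on a lower level. So only positive $\nu$ contribute to the sum for $b$, and the sum is positive. This contradiction proves the lemma.

\section{The constraint as an operator identity}

Throughout this section and the next two we assume (b). The multiplet of $D_i\vac$ is invariant under $e^{iL_0\sigma}$, which acts on it independently of $i$. Together with (\ref{DD}) this gives, for all $\sigma$ and $\tau$,
\be\label{kill}
P_i(\sigma)D_i(\tau)\vac=P_i(\sigma)\tilde D_i(\tau)\vac=0 .
\ee
We claim that, as operators,
\begin{align}
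[P_i(\sigma),D_i(\tau)]&=0\qquad\text{for }\sigma-2\pi<\tau<\sigma,\label{opN}\\
[P_i(\sigma),\tilde D_i(\tau')]&=0\qquad\text{for }\sigma<\tau'<\sigma+2\pi.\label{opS}
\end{align}

Call the first commutator $\mathcal C$. It annihilates $\vac$ by (\ref{kill}). Choose $\tau'\in(\sigma,\tau+2\pi)$ and use (\ref{Q}) to write
\be
P(\sigma)=Q_{\xi_\sigma}(\tau,\tau')+\int_\tau^\sigma\xi_\sigma D+\int_\sigma^{\tau'}\xi_\sigma\tilde D .
\ee
By (\ref{space}) the last integral commutes with $D(\tau)$. So does the part of the spacelike slice that lies away from its end on $\ell$. Hence $\mathcal C$ is built from operators in a small neighbourhood of the segment $[\tau,\sigma]$ of $\ell$.

That neighbourhood is spacelike to an open segment of $\tilde\ell$ around $\tau'$. For every local operator $O$ on this segment, $\mathcal C\,O\vac=O\,\mathcal C\vac=0$. Now we apply the Reeh--Schlieder argument \cite{SW}. The distribution $\langle b|\mathcal C\,O(\tau')\vac$ has only positive frequencies and vanishes on an interval, so it vanishes identically. Its Fourier coefficients, for all $O$, exhaust the matrix elements of $\mathcal C$ by (A1). This proves (\ref{opN}).

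For (\ref{opS}), choose $\tau\in(\tau'-2\pi,\sigma)$ in the same decomposition. The commutator is then localized near the segment $[\sigma,\tau']$ of $\tilde\ell$, and the operators on $\ell$ near $\tau$ play the role of $O$.

\section{Absence of scattering}

Consider the distribution
\be\label{g}
g(s)=\langle b|[P_i(\sigma),D_i(\sigma+s)]|b\rangle=\sum_\nu\big(c_\nu e^{i\nu s}-\bar c_\nu e^{-i\nu s}\big),\qquad c_\nu=\langle P_\nu b,D_\nu b\rangle ,
\ee
and let $\tilde g$ be the same expression with $\tilde D$ in place of $D$. By (\ref{opN}) and (\ref{opS}), $g$ vanishes on $(-2\pi,0)$ and $\tilde g$ on $(0,2\pi)$. Summing (\ref{growth}) and (\ref{decay}) over dyadic intervals gives
\be\label{lin}
\sum_{|\nu|\le\Lambda}|c_\nu|=O(\Lambda),
\ee
and likewise for $\tilde g$.

Differentiating (\ref{Pi}),
\be\label{int}
\langle b|[P_i,\partial_\sigma\Pi_i]|b\rangle=-\int_{-2\pi}^0ds\,\sin s\;g(s).
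\ee
The endpoints do not contribute, for the following reason. The function $\sin s$, cut off outside $[-2\pi,0]$, has a Fourier transform of order $(1+|\nu|)^{-2}$. Shrink it slightly about $s=-\pi$ and mollify it. This gives test functions supported in the open interval, whose transforms obey the same bound uniformly and converge pointwise. By (\ref{lin}) and dominated convergence, the integral (\ref{int}) is zero.

Thus $\mathcal B(P,\Pi)=0$. Inserting $\bar P=P-\Pi$ in (\ref{fsum}), we get
\be
\mathcal B(\Pi,\Pi)=0\qquad\text{for every }b .
\ee
The lemma, with $w(\nu)=\nu$, shows that $\Pi(\sigma)$ does not depend on $\sigma$. A primary of nonzero weight cannot be a nonzero constant. Hence
\be\label{transp}
\Pi=0,\qquad P=\bar P,
\ee
which is item 3.

The same argument applies to $\tilde g$ and $\bar P(\sigma+2\pi)=P(\sigma)-\tilde\Pi(\sigma)$, and gives $\tilde\Pi=0$. By (\ref{ode}), both $D$ and $\tilde D$ have period $2\pi$. Only integer modes survive, and (\ref{Pi}) then gives
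\be\label{zero}
D_{\nu}=0\qquad\text{for }\nu=0,\pm1 .
\ee

\head{The two lines carry the same force}

Now $g-\tilde g$ is periodic and supported on $2\pi\mathbb Z$. Its Fourier coefficients $\gamma_k$ are therefore a polynomial in $k$, and by (\ref{lin}) this polynomial is constant. On the other hand, (\ref{ode}) says that $D_\nu-\tilde D_\nu=i\nu(1-\nu^2)P_\nu$. Substitution in (\ref{g}) gives
\be
\gamma_k=ik(1-k^2)\big(\|P_kb\|^2-\|P_{-k}b\|^2\big).
\ee
Since $\gamma_0=0$, all the $\gamma_k$ vanish. The lemma, with $w$ supported at $\pm k$, yields $P_k=0$ for $|k|\ge2$. For non-integer $\nu$ we have $P_\nu=0$, because $D_\nu=\tilde D_\nu=0$. We conclude that
\be\label{three}
D=\tilde D,\qquad P_i(\sigma)=Z_i+e^{i\sigma}A_i+e^{-i\sigma}A_i^\dagger ,
\ee
where $Z_i$ is Hermitian and preserves $L_0$, while $A_i$ raises it by one.

\section{Retrieving the photon}

\head{Mass and helicity}

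Let $N$ be the number of space dimensions. In deriving (b) from (a), and (\ref{three}) from (b), it entered only through numerical factors. We keep it general here.

Averaging the two relations (\ref{alg}) over $\sigma$ gives
\begin{align}
[Z_i,Z_j]+[A_i,A_j^\dagger]+[A_i^\dagger,A_j]&=0,\\
[A_i^\dagger,A_j]-[A_i,A_j^\dagger]&=\delta_{ij}L_0 .
\end{align}
Their sum is
\be\label{comm}
2[A_i^\dagger,A_j]=\delta_{ij}L_0-[Z_i,Z_j].
\ee
Define
\be
S_+=\sum_{ij}\|A_j\psi_i\|^2,\qquad S_-=\sum_{ij}\|A_j^\dagger\psi_i\|^2,\qquad S_0=\sum_{ij}\|Z_j\psi_i\|^2 .
\ee
Take the trace of (\ref{comm}) and sum its expectation values over the $N$ states $\psi_i$, which have $L_0=2$. The result is
\be\label{s1}
S_+=S_-+N^2 .
\ee

Next put (\ref{comm}) between $\langle\psi_i|$ and $|\psi_j\rangle$ and sum over $i$ and $j$. By (\ref{kill}), $A_i\psi_i=Z_i\psi_i=0$. What remains is
\be
-2\langle A_j^\dagger\psi_i,A_i^\dagger\psi_j\rangle=2N+\langle Z_j\psi_i,Z_i\psi_j\rangle .
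\ee
The two products are bounded in modulus by $S_-$ and $S_0$. Therefore
\be\label{s2}
2S_-+S_0\ge2N .
\ee
The three terms of $P_j\psi_i$ lie on different levels of $L_0$, so (\ref{s1}) and (\ref{s2}) give
\be
\sum_{ij}\|P_j\psi_i\|^2=S_++S_-+S_0\ge N(N+2).
\ee
From (\ref{phi}), $\int d\omega\,\omega^2\phi_2^2=5$. The left side thus equals $5\sum_i(i|\vec v^{\,2}|i)$, and $\vec v^{\,2}\le1$. We obtain
\be
N(N+2)\le5\sum_i(i|\vec v^{\,2}|i)\le5N .
\ee
This is impossible for $N>3$, which proves item 5. For $N=3$ both inequalities are equalities, and $\vec v^{\,2}|i)=|i)$. The emitted states are massless, and by (\ref{hel}) they have helicity $\pm1$. So (b) implies (c), and item 2 is proved.

\head{The force}

By (\ref{space}), periodicity and $D=\tilde D$, the commutator $[D_i(\tau),D_j(\tau')]$ is supported on $\tau-\tau'\in2\pi\mathbb Z$. We use an argument familiar from chiral fields in two dimensions.

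Let $b$ and $b'$ be eigenvectors whose levels differ by the integer $l=E_{b'}-E_b$. (For a non-integer difference the matrix elements below vanish.) The support property makes
\be
p(k)=\langle b'|[D_{i,\,l-k},D_{j,\,k}]|b\rangle
\ee
a polynomial in $k$. Its degree is at most three, by (\ref{growth}) and the Cauchy--Schwarz inequality. By (\ref{zero}) it vanishes at $k=0,\pm1$ and at $k=l,l\pm1$.

If $l\ne0$ these are at least four distinct zeros, so $p=0$. If $l=0$, then $p$ is a multiple of $k(k^2-1)$. The multiple is fixed by the leading short-distance singularity, which comes from the identity. Thus
\be
[D_{i,\,-k},D_{j,\,k'}]=\frac{C_D}6\,k(k^2-1)\,\delta_{ij}\,\delta_{kk'} .
\ee
The commutator is a number and the lowering modes annihilate $\vac$, so all correlation functions of $D$ follow from Wick's theorem.

The free electric field has $\langle E_i(t,\vec0)E_j(0,\vec0)\rangle=\delta_{ij}/(\pi^2t^4)$. Hence $\vec D$ has the correlation functions of $-e\vec E$, with $e^2=\pi^2C_D$. The total radiated energy is $W=\frac\pi6C_D\int dt\,\ddot\zeta^2$ \cite{CHMS}, and (\ref{pattern}) becomes Larmor's formula,
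\be
\frac{dW}{d\Omega}=\frac{e^2}{16\pi^2}\sin^2\theta\int dt\,\ddot\zeta^2 .
\ee
This proves item 4.

\section{The angular distribution of an interacting source}

We now drop (b) and return to $N=3$. Let $Y$ run over an orthonormal basis of rotation invariant primaries other than the identity, with dimensions $\Delta$. Define $\lambda_Y$ by the Euclidean expansion
\be
D_i(t)D_j(0)\supset C_D\,\lambda_Y\,\delta_{ij}\,|t|^{\Delta-4}\,Y(0).
\ee
Put $y=e^{i\sigma}$ and $z=e^{i\tau}$. Since $D$ and $P$ have weights $2$ and $-1$, covariance fixes
\begin{align}
\langle Y|D_i(\sigma)D_i(\tau)\vac&=3C_D\lambda_Y\,y^2z^2(y-z)^{\Delta-4},\label{3a}\\
\langle Y|P_i(\sigma)D_i(\tau)\vac&=\kappa_Y\,y^{-1}z^2(y-z)^{\Delta-1},\label{3b}
\end{align}
for some constant $\kappa_Y$. The powers are defined by their expansions in $z/y$.

For $0<\sigma-\tau<2\pi$, eqs.~(\ref{ode}), (\ref{space}) and (\ref{DD}) give
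\be
\mathcal LP_i(\sigma)\,D_i(\tau)\vac=[D_i(\sigma),D_i(\tau)]\vac .
\ee
In this range, reversing the order of the operators in (\ref{3a}) multiplies it by $e^{-i\pi\Delta}$. Also $\mathcal L[y^{-1}F(y)]=-iy^2F'''(y)$ for any $F$. Therefore
\be\label{kappa}
-i\kappa_Y(\Delta-1)(\Delta-2)(\Delta-3)=3C_D\lambda_Y\big(1-e^{-i\pi\Delta}\big).
\ee

Since $D_i(\tau)\vac=\sqrt{C_D}\,z^2\psi_i+O(z^3)$, the leading term of (\ref{3b}) gives $|\langle Y|P_i|\psi_i\rangle|=|\kappa_Y|/\sqrt{C_D}$. By (\ref{phi}), the same matrix element is
\be\label{overlap}
\langle Y|P_i|\psi_i\rangle=(Y|v_i|i)\int_0^\infty d\omega\,\omega\,\phi_\Delta\phi_2=(Y|v_i|i)\,\frac{\Gamma(\Delta+3)}{\sqrt{24\,\Gamma(2\Delta)}} .
\ee
Eqs.~(\ref{kappa}) and (\ref{overlap}) determine $|(Y|v_i|i)|$ for $\Delta\neq1,2,3$. Bessel's inequality and (\ref{cs}) give $\sum_Y|(Y|v_i|i)|^2\le3\varphi$, that is,
\be\label{bound}
\varphi\;\ge\;288\,C_D\sum_{Y:\ \Delta\ne1,2,3}|\lambda_Y|^2\,
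\frac{\Gamma(2\Delta)\,\sin^2(\pi\Delta/2)}{\big[(\Delta-1)(\Delta-2)(\Delta-3)\,\Gamma(\Delta+3)\big]^2}\, .
\ee
This is item 6. Every term is non-negative. The factor $\sin^2(\pi\Delta/2)$ is that of the double discontinuity \cite{CH}, and it vanishes at the dimensions $4,6,8,\dots$ of the scalar bilinears of a Gaussian force. A single scalar of non-integer dimension in the product of two forces therefore guarantees an explicit amount of radiation along the acceleration.

We can check the constant in a limit. Take the line $h\int dt\,\phi$ of the Wilson--Fisher model \cite{CKM}, at leading order in $4-d$. The radiation is scalar, so $\varphi=1$. The force is proportional to $h\,\partial_i\phi$, and $C_D=h^2/2\pi^2$. Let $Y$ be the normalized operator $\phi$ on the line, whose dimension $\Delta$ tends to 1. The anomalous dimension of $\partial_i\phi$ varies with $h$ as $\beta(h)/h$, with slope $(\Delta-1)/h$ at the fixed point. First-order conformal perturbation theory equates this slope with $|\lambda_Y|/\pi$. So $|\lambda_Y|^2=(\Delta-1)^2/2C_D$, and this one term of (\ref{bound}) tends to exactly 1. The bound is saturated in the limit.

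\section{Conclusions}

The constraint $a\cdot f=0$ is not a property of all interactions. Its admissible form, $\vec P\cdot\vec D\vac=0$, characterizes electromagnetic emission among conformal sources. It implies that the emitted field is discrete, with helicity $\pm1$, that the force is Gaussian, and that the source is transparent. Conversely, a source must radiate along its acceleration if it scatters momentum, if its force has a nonzero connected correlator of order three or more, or if the force connects two operators whose dimensions differ by a non-integer. This applies at any coupling, and in particular to Wilson lines of non-abelian conformal gauge theories.

We have not shown that a Maxwell field strength is a local operator of the ambient theory. That need not be true: gauging charge conjugation removes it without changing the radiation. Beyond item 1, our results rest on conformal symmetry and on (A1)--(A3), so they do not cover confining theories or dynamical gravity.

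Two questions remain open. Does the opposite extreme $\varphi=1$ characterize the free scalar in the same way? And how much of the rigidity survives when the theory has a mass scale?

\begin{thebibliography}{99}
\bibitem{dS} M. M. de Souza, ``Discrete gauge fields'', hep-th/9911233.
\bibitem{CHMS} D. Correa, J. Henn, J. Maldacena and A. Sever, ``An exact formula for the radiation of a moving quark in $N=4$ super Yang Mills'', arXiv:1202.4455.
\bibitem{Ath} C. Athanasiou, P. M. Chesler, H. Liu, D. Nickel and K. Rajagopal, ``Synchrotron radiation in strongly coupled conformal field theories'', arXiv:1001.3880.
\bibitem{LM} A. Lewkowycz and J. Maldacena, ``Exact results for the entanglement entropy and the energy radiated by a quark'', arXiv:1312.5682.
\bibitem{Fiol} B. Fiol and J. Mart\'{\i}nez-Montoya, ``On scalar radiation'', arXiv:1907.08161.
\bibitem{Zh} A. Zhiboedov, ``On conformal field theories with extremal $a/c$ values'', arXiv:1304.6075.
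\bibitem{HM} D. M. Hofman and J. Maldacena, ``Conformal collider physics: energy and charge correlations'', arXiv:0803.1467.
\bibitem{LLRZ} E. Lauria, P. Liendo, B. C. van Rees and X. Zhao, ``Line and surface defects for the free scalar field'', arXiv:2005.02413.
\bibitem{HS} C. P. Herzog and A. Shrestha, ``Conformal surface defects in Maxwell theory are trivial'', arXiv:2202.09180.
\bibitem{GSZ} B. Gabai, A. Sever and D. Zhong, ``Universal constraints for conformal line defects'', arXiv:2501.06900.
\bibitem{GPV} B. Girault, M. F. Paulos and P. van Vliet, ``Consequences of symmetry-breaking on conformal defect data'', arXiv:2509.26561.
\bibitem{Cusp} ``Cusp sum rules in CFTs with line defects'', arXiv:2612.09858.
\bibitem{Billo} M. Bill\`o, V. Gon\c{c}alves, E. Lauria and M. Meineri, ``Defects in conformal field theory'', arXiv:1601.02883.
\bibitem{Kap} A. Kapustin, ``Wilson--'t Hooft operators in four-dimensional gauge theories and S-duality'', hep-th/0501015.
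\bibitem{Rosso} F. Rosso, ``Achronal averaged null energy condition for extremal horizons and (A)dS'', arXiv:2005.06476.
\bibitem{CTT} H. Casini, E. Teste and G. Torroba, ``Modular Hamiltonians on the null plane and the Markov property of the vacuum state'', arXiv:1703.10656.
\bibitem{CS} C. C\'ordova and S.-H. Shao, ``Light-ray operators and the BMS algebra'', arXiv:1810.05706.
\bibitem{LuM} M. L\"uscher and G. Mack, Commun. Math. Phys. 41, 203 (1975).
\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, New York (1964), chap. 4.
\bibitem{CH} S. Caron-Huot, ``Analyticity in spin in conformal theories'', arXiv:1703.00278.
\bibitem{CKM} G. Cuomo, Z. Komargodski and M. Mezei, ``Localized magnetic field in the $O(N)$ model'', arXiv:2112.10634.
\end{thebibliography}
\end{document}
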